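\documentclass[twocolumn,amsmath,amssymb,letterpaper,nofootinbib]{revtex4}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Multi-Particle Quantum Walks Fail on Graphs That Are Easy to Distinguish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we bound the power of interacting $k$-particle quantum walks by the energy barrier of a system of parity equations. We show that walks of $\Omega(n/(\log n\log\log n))$ Bosons fail on pairs of $n$-vertex graphs that colour refinement distinguishes and canonically labels. We also construct $2^{n^{\Omega(1)}}$ strongly regular graphs on $n$ vertices, no two of which are distinguished by $\Omega(\log n)$ Bosons, although any two are distinguished by the 3-dimensional Weisfeiler--Leman algorithm. This strengthens a theorem of Smith \cite{Smith}, which applies only to pairs that defeat that algorithm in dimension $\Omega(k)$. The dimensions 1 and 3 obtained here are the least possible.
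\end{abstract}

\maketitle

\section{Introduction}

In a paper of 2010, Smith \cite{Smith} answered a question of Gamble, Friesen, Zhou, Joynt and Coppersmith \cite{Gamble} by proving that no fixed number of interacting Bosons tells all non-isomorphic graphs apart. In his setting, a graph $G=(V,E)$ with adjacency matrix $A$ is given the Hamiltonian
$$H_{kB}=-\frac1{k!}\Big(\sum_{S\in\text{Sym}(k)}S\Big)A^{\oplus k}+\sum_iU_iR_i$$
on $\mathbb{C}^{V^k}$. Here $S$ permutes the particles, $A^{\oplus k}$ moves one particle along an edge, $R_i$ projects onto the states with the $i$th multiset of occupation numbers, and the energies $U_i$ are arbitrary. The {\bf Green's functions} are the entries of $e^{-itH_{kB}}$. The walk {\bf distinguishes} two graphs if, for some $t$, these entries form different multisets.

Smith showed that the walk fails on $k$-equivalent graphs \cite{EP,BP}. Up to a constant factor in $k$, these are the graphs not distinguished by $k$-WL, the $k$-dimensional Weisfeiler--Leman algorithm \cite{EP}. We use the convention that 1-WL is colour refinement and 2-WL computes the cellular closure. The graphs of Cai, F\"urer and Immerman \cite{CFI} then show that $\Omega(n)$ particles are needed on $n$ vertices, as Alzaga, Iglesias and Pignol \cite{AIP} proved for spectra of symmetric powers.

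Smith left strongly regular graphs open, and Rudinger et al.\ \cite{Rudinger} settled the non-interacting case. Very recently, Dbouk et al.\ \cite{Dbouk} and Novotn\'y \cite{Novotny} proved that the largest WL dimension of a strongly regular graph is of order $\log n$; Chen and Li \cite{ChenLi} also obtained the lower bound. With Smith's theorem, this shows that $\Omega(\log n)$ interacting Bosons are needed there.

All of these lower bounds for interacting walks come from pairs that are hard for WL. They leave open the possibility that a walk with enough particles is at least as strong as a low level of that hierarchy; see \cite{Kasture} for positive comparisons. In this paper, we show that almost the same lower bounds hold on the easiest pairs.
\begin{enumerate}[(a)]
\item Walks of up to $cn/(\log n\log\log n)$ particles fail on a pair of bounded-degree graphs that colour refinement distinguishes and makes discrete (Theorem \ref{mainCR}).
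\item Walks of up to $c\log n$ particles fail on all pairs from a family of $2^{n^c}$ strongly regular graphs that are pairwise distinguished by 3-WL (Theorem \ref{mainSRG}).
\end{enumerate}
Here $c>0$ is an absolute constant. Dimension 3 is optimal in (b), since 2-WL sees only the parameters of a strongly regular graph. For comparison, the family in \cite{Dbouk} has $2^{\Omega(\log^2n)}$ members and needs dimension $\Omega(\log n)$. Both results cover Fermions and distinguishable particles, with any interaction that depends only on equality and adjacency.

Section \ref{parity} defines parity systems and their barriers. Section \ref{equiv} defines $k$-walk equivalence, and Section \ref{unitary} derives it from a large barrier. Section \ref{circuits} builds systems that have a nearly linear barrier but are refuted by back-substitution. Sections \ref{CR} and \ref{SRG} turn these systems into graphs.

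Several ingredients have precedents. The gadgets in Section \ref{CR} are those of \cite{CFI}, and the barrier is the energy barrier of coding theory \cite{BT}. The principle behind Section \ref{unitary}, that matrix products are governed by pathwidth while WL is governed by treewidth, is known from homomorphism counting \cite{MS,GRS,NS}. Applied to the gadgets of \cite{CFI} over a tree, that theory reaches only logarithmic $k$ in (a). The recursion in Section \ref{circuits} is modelled on the pebbling graphs of Paul, Tarjan and Celoni \cite{PTC}. Pebbling bounds give space bounds for Horn formulas \cite{BenSasson}, but parity equations can cancel and need a different argument. Shears of an abelian group, with rank as the measure of locality, are used for Latin square graphs in \cite{ChenLi}, and a related rank argument appears in \cite{Novotny}. The main new steps are the barrier bound of Theorem \ref{bigbarrier} and an embedding of such systems into Latin squares that keeps them easy for 3-WL.

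\section{Parity Systems}\label{parity}

\subsection{Definitions}

Logarithms are to base 2, and $|z|$ is the Hamming weight of a binary vector or matrix.

\begin{definition}
A {\bf parity system} consists of a finite vector space $Z$ over $\F$, a set $\mathcal E\subseteq Z\times\F$ of {\bf equations}, and a non-negative {\bf norm} on $Z$ with $\|0\|=0$ and $\|z+z'\|\le\|z\|+\|z'\|$. A linear functional $\xi\in Z^*$ {\bf satisfies} $(z,b)$ if $\xi(z)=b$.
\end{definition}

Our norms will be Hamming weight and matrix rank.

\begin{definition}
An {\bf $s$-derivation} of $(z,b)$ is a finite sequence of equations, repetitions allowed, whose sum is $(z,b)$ and all of whose partial sums have first component of norm at most $s$. The {\bf barrier} of the system is the least $s$ for which $(0,1)$ has an $s$-derivation, or $\infty$ if there is none.
\end{definition}

A derivation keeps a single running sum and cannot store a consequence for later use. Colour refinement can store consequences, and our examples exploit this difference.

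\subsection{Twists: Graphs Related by a Parity System}

\begin{definition}
A graph $G'$ is a {\bf twist} of $G$ of {\bf width} $d$ over a parity system if there are partitions $V=\bigsqcup_iV_i$ and $V'=\bigsqcup_iV_i'$ of the vertex sets, subspaces $Z_i\le Z$, and sets $\mathcal E_i\subseteq\mathcal E\cap(Z_i\times\F)$ such that:
\begin{enumerate}[(i)]
\item Every element of $Z_i$ has norm at most $d$.
\item Each $\xi$ satisfying $\mathcal E_i$ gives a bijection $\tau_\xi\colon V_i\to V_i'$ that depends only on $\xi|_{Z_i}$.
\item If $\xi$ satisfies $\mathcal E_i\cup\mathcal E_j$, then $u\in V_i$ and $v\in V_j$ are adjacent exactly when $\tau_\xi(u)$ and $\tau_\xi(v)$ are.
\end{enumerate}
\end{definition}

\section{The $k$-Walk Equivalence of Graphs}\label{equiv}

The {\bf pattern} of a tuple of vertices records which of its entries are equal and which are adjacent. A $k$-particle {\bf rule} is a complex function $h$ on patterns of $2k$-tuples. On a graph $G$, it defines a matrix $h_G$ indexed by $V^k$, where $\bra yh_G\ket x$ is the value of $h$ on the pattern of $(x,y)$.

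The matrices $SA^{\oplus k}$ and $R_i$ come from rules, and hence so does $H_{kB}$. The same is true of hard-core constraints, nearest-neighbour interactions, and the projections onto symmetric and antisymmetric states.

\begin{definition}
Graphs $G$ and $G'$ are {\bf $k$-walk equivalent} if there is a bijection $\pi\colon V^{2k}\to(V')^{2k}$ such that:
\begin{enumerate}[(i)]
\item $\pi$ preserves patterns and commutes with permutations of the $2k$ coordinates.
\item If $\pi(x,y)=(x',y')$, then for all $T\ge1$ and all rules $h^1,\dots,h^T$,
$$\bra yh^T_G\cdots h^1_G\ket x=\bra{y'}h^T_{G'}\cdots h^1_{G'}\ket{x'}.$$
\end{enumerate}
\end{definition}

\begin{lemma}\label{green}
Let $G$ and $G'$ be $k$-walk equivalent, and let $h$ be a rule. For every $t$, the entries of $e^{-ith_G}$ and $e^{-ith_{G'}}$ form the same multiset. So do their matrix elements between Bosonic occupation number states. Moreover, $h_G$ and $h_{G'}$ are cospectral.
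\end{lemma}

\begin{proof}
Expanding the exponential shows that $\pi$ matches equal entries. An occupation number state has the form $c_x\sum_SS\ket x$, where $c_x$ depends only on the pattern of $x$. By (i), $\pi$ induces a bijection on pairs of such states, and this bijection matches the matrix elements term by term. Finally, $\pi$ preserves the condition $x=y$, so all products of rules have equal traces on the two graphs.
\end{proof}

The same $\pi$ serves for products of exponentials, so changing the Hamiltonian during the walk does not help. Taking traces against the projection onto hard-core Bosonic states shows that the $k$th symmetric powers of $G$ and $G'$ are cospectral as well.

\section{Unitary Evolution and Barriers}\label{unitary}

An amplitude is a sum over histories. We will match the histories on two graphs by means of a functional $\xi$ that is allowed to change at every step.

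\begin{theorem}\label{criterion}
If $G'$ is a twist of $G$ of width $d$ over a parity system with barrier greater than $5kd$, then $G$ and $G'$ are $k$-walk equivalent.
\end{theorem}

\begin{proof}
The {\bf shape} of a tuple of vertices is the tuple of indices of the parts containing its entries. For a set or tuple $\alpha$ of indices, put $Z_\alpha=\sum_{i\in\alpha}Z_i$ and $\mathcal E_\alpha=\bigcup_{i\in\alpha}\mathcal E_i$. If $\xi$ satisfies $\mathcal E_\alpha$, then $\tau_\xi$, applied entrywise, is a pattern-preserving bijection between the tuples of shape $\alpha$ in the two graphs. It depends only on $\xi|_{Z_\alpha}$.

We first define $\pi$. For a set $I$ of at most $2k$ indices, let $K_I$ be the span of those elements of $Z_I\times\F$ that have a $3kd$-derivation. Elements of $Z_I$ have norm at most $2kd$, so concatenation gives every element of $K_I$ a $5kd$-derivation. Hence $(0,1)\notin K_I$, and we may fix a functional $\xi_I$ satisfying all of $K_I$. In particular it satisfies $\mathcal E_I$. Put $\pi(x,y)=\tau_{\xi_I}(x,y)$, where $I$ is the set of indices in the shape of $(x,y)$. This is a bijection with property (i).

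Now fix $(x,y)$ and write $\xi=\xi_I$. Fix also shapes $\alpha_0,\dots,\alpha_T$ of $k$-tuples, where $\alpha_0$ and $\alpha_T$ are the shapes of $x$ and $y$. Set $\xi_0=\xi_{T+1}=\xi$. We claim that there are $\xi_1,\dots,\xi_T\in Z^*$ such that
\begin{align}
&\xi_t\text{ satisfies }\mathcal E_{\alpha_{t-1}}\cup\mathcal E_{\alpha_t}&&(1\le t\le T),\label{sat}\\
&\xi_t=\xi_{t+1}\text{ on }Z_{\alpha_t}&&(0\le t\le T).\label{glue}
\end{align}
These are linear conditions. If they have no solution, some combination of them reads $0=1$. That is, there are $z_t\in Z_{\alpha_t}$ and $(w_t,b_t)$ in the span of $\mathcal E_{\alpha_{t-1}}\cup\mathcal E_{\alpha_t}$ with
$$w_t=z_{t-1}+z_t,\qquad\xi(z_0+z_T)+\sum_{t=1}^Tb_t=1.$$
Write each $(w_t,b_t)$ as a sum of equations from $\mathcal E_{\alpha_{t-1}}\cup\mathcal E_{\alpha_t}$, and list these in order of $t$. The stages before $t$ contribute $z_0+z_{t-1}$. During stage $t$, the first component of the running sum therefore lies in $Z_{\alpha_0}+Z_{\alpha_{t-1}}+Z_{\alpha_t}$, and has norm at most $3kd$. Thus $(z_0+z_T,\sum_tb_t)\in K_I$. Since $\xi$ satisfies $K_I$, this is a contradiction, and the claim holds.

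Given a history $x=x_0,x_1,\dots,x_T=y$ with the chosen shapes, put
$$x_t'=\tau_{\xi_t}(x_t)=\tau_{\xi_{t+1}}(x_t),$$
using (\ref{glue}). This is a bijection onto the histories from $x'$ to $y'$ with the same shapes. By (\ref{sat}), the tuple $(x'_{t-1},x'_t)=\tau_{\xi_t}(x_{t-1},x_t)$ has the pattern of $(x_{t-1},x_t)$. Matched histories therefore contribute equally to the two sides of (ii). Summing over $\alpha_1,\dots,\alpha_{T-1}$ completes the proof.
\end{proof}

\section{Circuits with Large Barriers}\label{circuits}

\subsection{Definitions}

A {\bf circuit} is an acyclic digraph whose arcs are called wires and whose nodes are divided into {\bf inputs}, which have no incoming wires, and {\bf gates}. Its {\bf degree} is the largest number of wires at a node. A {\bf state} $y$ assigns a bit to every node. A gate $g$ is a {\bf fault} of $y$ if $y_g\ne\sum_{v\to g}y_v$.

A state is determined by its input bits and its faults. The fault set of $y+y'$ is the symmetric difference of the fault sets of $y$ and $y'$.

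\begin{definition}
The {\bf barrier} of a circuit is the least $f$ such that one can pass from the zero state to a non-zero state without faults, flipping one bit at a time, with at most $f$ faults at every step.
\end{definition}

\subsection{Sparse Hashing}

The next lemma is a routine random construction.

\begin{lemma}\label{hash}
For each $\beta\in(0,1)$ there is a $D$ with the following property. Let $\ell\ge m\ge100$, and let $X\subseteq\F^\ell$ consist of at most $2^{m/20}$ vectors, each of weight at least $\beta\ell$. Then some $m\times\ell$ matrix $R$, with at most $D$ ones in each row and column, has $|Rx|\ge m/4$ for all $x\in X$.
\end{lemma}

\begin{proof}
Choose $q$ with $(1-\beta)^q\le1/10$. For each row, pick $q$ columns independently and uniformly, and add the corresponding unit vectors with independent uniform coefficients in $\F$. For $x\in X$, the bits of $Rx$ are independent, and each is 1 with probability at least $0.45$. By Hoeffding's inequality, the probability that $|Rx|<0.3m$ for some $x\in X$ is at most $2^{m/20}e^{-0.045m}<1/2$.

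Call a row bad if one of its picks shares a column with at least $40q^2$ other picks. A given pick shares its column with at most $q$ others on average, so a row is bad with probability at most $1/40$. With probability at least $1/2$, at most $m/20$ rows are bad. Take an outcome with both properties and replace the bad rows by zero. Then $D=40q^2$ suffices.
\end{proof}

\subsection{The Recursive Construction}

Put $\eps=10^{-4}$, and take $D$ from Lemma \ref{hash} with $\beta=\eps/4$. The estimate $\sum_{i\le r}\binom\ell i\le(e\ell/r)^r$ gives
\begin{equation}\label{ball}
\#\{x\in\F^{2m}\colon|x|\le7\eps m\}\le2^{m/20}.
\end{equation}
Given $L\ge2$, choose an integer $m_0\ge10^4$ with $m_0=O(\log L)$ and
\begin{equation}\label{mzero}
80\log\big(e(2m_0^2+Lm_0)\big)\le m_0.
\end{equation}
For $0\le j\le L$, we build a circuit $B_j$ with $m_j=2^jm_0$ inputs and $m_j$ designated output gates. The inputs and outputs together are its {\bf ports}.

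The circuit $B_0$ computes a square matrix $R_0$ such that $|R_0x|\ge m_0/4$ whenever $0<|x|\le3\eps m_0$. A uniformly random matrix fails to have this property with probability at most $2^{m_0/20}e^{-m_0/8}<1$. Using binary trees to copy and to add, we realize $R_0$ with degree at most 3 and at most $4m_0^2$ gates.

To build $B_{j+1}$, write $m=m_j$ and $f=2^j$. Take a vector $u$ of $2m$ new inputs, and two copies of $B_j$. Let $a_1,a_2\in\F^m$ denote the inputs of the copies, and $p_1,p_2\in\F^{2m}$ their ports, so that $a_i$ is part of $p_i$. Turn $a_1$ and $a_2$ into gates, and add $2m$ output gates $o$, wired to compute
$$a_1=Ru,\qquad a_2=Rp_1,\qquad o=R'(p_1,p_2).$$
The number $s_j$ of gates obeys $s_{j+1}=2s_j+4m_j$, so
\begin{equation}\label{size}
s_j\le2^j(4m_0^2+2jm_0).
\end{equation}

It remains to choose the matrices. By (\ref{ball}) and Lemma \ref{hash}, we may take $R$ with
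\begin{equation}\label{Rprop}
|Rx|\ge m/4\quad\text{whenever }\eps m\le|x|\le7\eps m.
\end{equation}
Before adding $o$, consider the states with $|u|\le6\eps m$ and at most $4f$ faults. Let $X$ be the set of values of $(p_1,p_2)$ in these states that have weight at least $\eps m$. By (\ref{mzero}) and (\ref{size}), the number of possible fault sets is at most
$$\big(es_{j+1}/4f\big)^{4f}\le2^{m/20}.$$
Together with (\ref{ball}), this gives $|X|\le2^{2m/20}$. We may therefore take $R'$ with
\begin{equation}\label{Rprime}
|R'x|\ge m/2\quad\text{for all }x\in X.
\end{equation}
The ports of the copies are not ports of $B_{j+1}$, so they receive no further wires. All degrees are thus at most $4D+3$.

A {\bf chain} for $B_j$ is a sequence of states, each with fewer than $2^j$ faults, in which consecutive states differ on at most $3\eps m_j$ ports. They may differ arbitrarily elsewhere. The {\bf spread} of a vector over a set of times is the largest Hamming distance between two of its values.

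\begin{lemma}\label{chain}
Along any chain for $B_j$, the input has spread less than $m_j/8$.
\end{lemma}

\begin{proof}
A chain for $B_0$ has no faults, so its input is constant by the choice of $R_0$.

Assume the lemma for $B_j$, and take a chain for $B_{j+1}$. The sum of any two of its states has fewer than $4f\le m/100$ faults. Consecutive states differ on at most $6\eps m$ ports. We make two observations.

\begin{enumerate}[(i)]
\item {\em Consecutive values of $(p_1,p_2)$ are at distance less than $\eps m$.} Otherwise their sum lies in $X$. By (\ref{Rprime}), the outputs would then be at distance at least $m/2-4f>6\eps m$.

\item {\em If $a_1$ has spread less than $m/5$ on an interval of times, then $u$ has spread less than $\eps m$ there. The same holds for $a_2$ and $p_1$.} Indeed, $u$ and $p_1$ move by at most $6\eps m$ per step. If the conclusion fails, two of the values are at a distance between $\eps m$ and $7\eps m$. By (\ref{Rprop}), the corresponding values of $a_1$ or $a_2$ are at distance at least $m/4-4f>m/5$.
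\end{enumerate}

Call a time {\bf calm} if the restriction to the first copy, as a state of $B_j$, has fewer than $f$ faults. At any other time, the second copy has fewer than $f$ faults. On an interval with no calm time, the second copy therefore follows a chain, by (i). On such an interval $a_2$ has spread less than $m/8$ by induction, and so $p_1$ has spread less than $\eps m$ by (ii).

With (i), this shows that the values of $p_1$ at successive calm times are at distance less than $3\eps m$. Hence the first copy, observed only at calm times, follows a chain, and $a_1$ has spread less than $m/8$ over those times.

If there is a calm time, every value of $p_1$ is within $2\eps m$ of a value at a calm time. If there is none, $p_1$ has spread less than $\eps m$. In both cases, $a_1$ has spread less than $m/8+4\eps m<m/5$ over the whole chain. By (ii), $u$ has spread less than $\eps m<m_{j+1}/8$.
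\end{proof}

\begin{theorem}\label{bigbarrier}
There is a constant $\Delta$ such that, for every $L\ge2$, some circuit of degree at most $\Delta$ has one input, $O(2^LL\log L)$ nodes, and barrier at least $2^L$. Its input has two successors, and each of its gates has a predecessor.
\end{theorem}

\begin{proof}
Feed one new input to all inputs of $B_L$ through a binary tree. The size follows from (\ref{size}). In the only non-zero state without faults, all inputs of $B_L$ equal 1. A sequence of flips reaching this state with fewer than $2^L$ faults throughout would restrict to a chain for $B_L$ with input spread $m_L$, contrary to Lemma \ref{chain}.

Finally, delete the gates that cannot be reached from the input. A state of what remains extends by zeros to a state with the same faults, so the barrier does not decrease.
\end{proof}

For a circuit with $s$ nodes, this barrier is $\Omega(s/(\log s\log\log s))$, which is optimal up to the factor $\log\log s$. Indeed, any node of an acyclic digraph of bounded degree can be pebbled with $O(s/\log s)$ pebbles \cite{HPV}. Pebble the input in the reversed circuit and play the moves backwards. Flip the input first, and flip any gate that is a fault when its pebble is taken back. Every fault then lies under a pebble.

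\section{Interacting $k$-Boson Walks and Colour Refinement}\label{CR}

Take a circuit from Theorem \ref{bigbarrier}, with input $\iota$. For a node $v$, let $F(v)$ consist of the successors of $v$, together with $v$ itself if $v$ is a gate. Flipping $v$ changes the fault status of exactly the gates in $F(v)$.

For $b\in\F$, put $b_\iota=b$, and $b_v=0$ for every gate $v$. The graph $G_b$ has a part $X_g$ for each gate and a part $Y_v$ for each node:
\begin{align*}
X_g&=\{g^0,g^1\},\\
Y_v&=\Big\{(v,a)\colon a\in\F^{F(v)},\ \sum_ga_g=b_v\Big\}.
\end{align*}
Join $(v,a)$ to $g^{a_g}$ for each $g\in F(v)$.

To label the parts, add a path $s_1,\dots,s_r$ with one leaf attached to each $s_i$. Assign distinct path vertices to the parts, in the same way for both $b$, using $s_r$ but not $s_1$. Join each assigned vertex to its whole part. The graphs have bounded degree and $O(2^LL\log L)$ vertices. Any larger order can be reached by lengthening the path and adding at most one isolated vertex.

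\begin{lemma}\label{easyCR}
Colour refinement distinguishes $G_0$ from $G_1$, and gives distinct colours to all vertices within each.
\end{lemma}

\begin{proof}
Run colour refinement on the disjoint union. Call a set visible if it is a union of stable colour classes. Boolean combinations and neighbourhoods of visible sets are visible. Below, a name refers to the vertices with that name in both graphs.

Each gate $g$ has a predecessor $v$, and $|F(v)|\ge2$, so both $g^0$ and $g^1$ have neighbours in $Y_v$. Hence the attached leaves are the only vertices of degree 1, and the path is visible. Its only vertex of degree 2 is $s_1$. It follows that each $s_i$, each leaf and each part is visible.

We show that $g^0$ and $g^1$ are visible, in reverse topological order. Suppose this is known for the successors of $g$. By the parity condition, $(g,0)$ is the only vertex of $Y_g$ adjacent to $h^0$ for every successor $h$. So it is visible, and it is adjacent to $g^0$ but not to $g^1$.

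The colour of $(v,a)$ now determines $v$ and $a$, so the colouring is discrete on each graph. The vectors $a$ in $Y_\iota$ have even weight in $G_0$ and odd weight in $G_1$, so the two graphs receive different colours.
\end{proof}

\begin{lemma}\label{twistCR}
The graph $G_1$ is a twist of $G_0$ of width $\Delta+1$ over a system with barrier at least $2^L$.
\end{lemma}

\begin{proof}
Let $Z$ have a basis $(e_g)$ indexed by the gates, with the Hamming norm. Each node $v$ gives one equation, with left side $\sum_{g\in F(v)}e_g$ and with right side 1 exactly when $v=\iota$. The sum of the equations in the support of a state $y$ has the fault vector of $y$ on the left and $y_\iota$ on the right. A derivation of $(0,1)$ is thus a sequence of flips ending in a non-zero state without faults. This gives the barrier.

To $X_g$, assign the span of $e_g$, no equations, and the map $g^c\mapsto g^{c+\xi(e_g)}$. To $Y_v$, assign the span of $\{e_g\colon g\in F(v)\}$, the equation of $v$, and the map $a_g\mapsto a_g+\xi(e_g)$. The remaining vertices form one part, with the zero subspace and the identity map. These maps preserve the condition $a_g=c$, and hence adjacency.
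\end{proof}

Given $n$, take the largest $L$ for which the construction fits on $n$ vertices. Then $2^L=\Omega(n/(\log n\log\log n))$. Theorem \ref{criterion} and Lemmas \ref{green}, \ref{easyCR} and \ref{twistCR} yield our first main result.

\begin{theorem}\label{mainCR}
There is a constant $c>0$ such that, for all large $n$, there are two non-isomorphic $n$-vertex graphs of bounded degree with the following properties:
\begin{enumerate}[(i)]
\item Colour refinement distinguishes them and is discrete on each.
\item They are $k$-walk equivalent for every
$$k\le\frac{cn}{\log n\log\log n}.$$
\end{enumerate}
In particular, for these $k$, no choice of the energies $U_i$ lets the $k$-Boson walk distinguish them.
\end{theorem}

\section{Interacting $k$-Boson Walks and Strongly Regular Graphs}\label{SRG}

\subsection{From Weight to Rank}

Put $K=\Delta+1$ and $\delta=1/(12K^2)$, and let $m$ be large. Theorem \ref{bigbarrier} gives a circuit with at most $m^2$ nodes and barrier at least $m$. We work with the disjoint union of $r=\lfloor2^{\delta m}/m^2\rfloor$ copies. It has $r$ inputs and $M\le2^{\delta m}$ nodes. Its barrier is still at least $m$, since a non-zero state is non-zero on some copy.

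Let $\widetilde Z$ be the space of binary matrices, with rows indexed by nodes and columns by gates, that are supported on $\{(v,g)\colon g\in F(v)\}$. Each row and column has at most $K$ permitted entries. Every non-zero column of $z\in\widetilde Z$ has a 1 in some row of a fixed row basis, so
\begin{equation}\label{wtrank}
|z|\le K^2\rk z.
\end{equation}

\begin{lemma}\label{compress}
There are vectors $p_v,\phi_g\in\F^m$ such that the map $\Phi(z)=\sum_{v,g}z_{vg}\,p_v\phi_g^T$ satisfies
$$\rk\Phi(z)>\tfrac13\rk z$$
for all $z\in\widetilde Z$ with $1\le\rk z\le m/2$.
\end{lemma}

\begin{proof}
Choose the vectors independently and uniformly. If $z$ has rank $\rho$, a rank factorization of $z$ gives $\Phi(z)=P_1P_2^T$, where $P_1$ and $P_2$ are uniform $m\times\rho$ matrices. If $\rk P_i\le2\rho/3$, then at least $\rho/3$ of its columns lie in the span of the earlier ones. For $\rho\le m/2$, this has probability at most $2^\rho2^{-m\rho/6}$. If it happens for neither matrix, Sylvester's rank inequality gives $\rk\Phi(z)>\rho/3$.

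By (\ref{wtrank}), at most $(2KM)^{K^2\rho}$ elements of $\widetilde Z$ have rank $\rho$. The total failure probability is therefore at most
$$2\sum_{\rho\ge1}\Big(2(2K)^{K^2}2^{-m/12}\Big)^\rho,$$
which is less than 1 for large $m$.
\end{proof}

Let $b\in\F^r$ assign bits $b_v$ to the inputs, and put $b_v=0$ for gates. List the following triples as $(q_j,\psi_j,c_j)$, for $1\le j\le J$:
\begin{align*}
&\Big(p_v,\ \sum_{g\in F(v)}\phi_g,\ b_v\Big)&&\text{for each node }v,\\
&(p_v+p_g,\ \phi_g,\ 0)&&\text{for each wire }v\to g.
\end{align*}
Only the $c_j$ depend on $b$, and $2\le J\le KM<2^{m-1}-1$. Let $\mathcal E_b=\{(q_j\psi_j^T,c_j)\}$, a parity system on the $m\times m$ matrices with rank as the norm.

Each $q_j\psi_j^T$ is the image under $\Phi$ of a rank-one element of $\widetilde Z$, which we call its lift. For a node, the lift has ones on $\{v\}\times F(v)$. For a wire, it has ones at $(v,g)$ and $(g,g)$. In particular, $q_j\ne0$ and $\psi_j\ne0$ by Lemma \ref{compress}.

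\begin{lemma}\label{rankbarrier}
For every $b$, the barrier of $\mathcal E_b$ exceeds $\rho/3$, where $\rho=\lfloor m/K^2\rfloor$.
\end{lemma}

\begin{proof}
Take a derivation of $(0,1)$, and let $z_0=0,z_1,\dots,z_T$ be the partial sums of the lifts. Their ranks change by at most one per step. If some $z_t$ has rank $\rho$, Lemma \ref{compress} finishes the proof. Otherwise all ranks are less than $\rho$, and $\Phi(z_T)=0$ forces $z_T=0$.

Let the state $y_t$ record the parity of the number of uses of each node equation up to step $t$. Lifts of wire equations have zero column sums, so the column sums of $z_t$ form the fault vector of $y_t$. By (\ref{wtrank}), every $y_t$ has fewer than $m$ faults. The state $y_T$ has none, and it is non-zero because the right sides sum to 1. This contradicts the barrier of the circuit.
\end{proof}

\subsection{Latin Squares from Parity Systems}

The {\bf lines} of a Latin square of order $N$ are its rows, columns and symbols, each viewed as a set of $N$ cells. The {\bf Latin square graph} joins two cells when they share a line. It is strongly regular with parameters $(N^2,3(N-1),N,6)$. A cell outside a line has exactly two neighbours on it.

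Let $Q=\F^m\times\F^m$ and $W=\{0\}\times\F^m$, and write
$$\Pi(q,\psi,c)=\{(q,w)\in Q\colon\psi\cdot w=c\}.$$
Fix distinct elements $\omega_0=0,\omega_1,\dots,\omega_J$ of $W$. Put $S_0=W$ and, for $1\le j\le J$,
$$S_j=\Pi(q_j,\psi_j,c_j)\cup\{\omega_0,\dots,\omega_{j-1}\}.$$
Let $\chi_b(a,a')=1$ if $a'=\omega_j$ and $a\in S_j$ for some $j\ge0$, and let $\chi_b(a,a')=0$ otherwise. The operation
$$(a,s)*(a',s')=\big(a+a',\ s+s'+\chi_b(a,a')\big)$$
defines a Latin square on $Q\times\F$, of order $N=2^{2m+1}$. Let $\Gamma_b$ be its graph.

\begin{lemma}\label{twistSRG}
For all $b$ and $b'$, the graph $\Gamma_{b'}$ is a twist of $\Gamma_b$ of width 2 over $\mathcal E_{b+b'}$.
\end{lemma}

\begin{proof}
A functional $\xi$ corresponds to a matrix $X$ through $\xi(q\psi^T)=\psi\cdot Xq$. The map $\theta(p,w)=(p,w+Xp)$ is an automorphism of $Q$ that fixes $W$ pointwise. It sends $\Pi(q,\psi,c)$ to $\Pi(q,\psi,c+\xi(q\psi^T))$.

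For $p,p'\in\F^m$, form one part from the cells whose row and column have first coordinates $p$ and $p'$. Assign to it the equations with $q_j=p$ and the subspace
$$\{p\psi^T+p'\psi'^T\colon\psi,\psi'\in\F^m\},$$
whose elements have rank at most 2. Let $\tau_\xi$ apply $\theta\times\text{id}$ to the row and to the column. On this part, $\tau_\xi$ depends only on $Xp$ and $Xp'$, as required.

If $\xi$ satisfies the equations of the part, then $\chi_{b'}(\theta a,\theta a')=\chi_b(a,a')$ throughout the part. The symbol of each cell is then also transformed by $\theta\times\text{id}$. So if $\xi$ satisfies the equations of two parts, their cells share a line exactly when their images do.
\end{proof}

For the next lemma we use the theorem of \cite{CFI} that $d$-WL distinguishes two graphs if and only if some first-order sentence with counting quantifiers and $d+1$ variables does.

\begin{lemma}\label{easySRG}
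If $b\ne b'$, then 3-WL distinguishes $\Gamma_b$ from $\Gamma_{b'}$.
\end{lemma}

\begin{proof}
Call a set of cells definable if a single counting formula with four variables defines it in every $\Gamma_b$. Call a set of lines definable if the set of adjacent pairs spanning them is defined by such a formula. A triangle has at least $N-3$ common neighbours if it lies on a line, and at most one otherwise. Collinearity can therefore be expressed with four variables. Consequently, definability is preserved by Boolean operations, by taking the union of a set of lines, and by taking the lines that contain exactly $i$ cells of a given set.

{\em Switched cells.} Call a cell switched if $\chi_b=1$ there. The 4-cliques that do not lie on a line are exactly the $2\times2$ subsquares. Fix a cell $(x,y)$ and a row $x'\ne x$, and let $y'$ solve $x*y'=x'*y$. Adding the four symbols shows that $\{x,x'\}\times\{y,y'\}$ is a subsquare exactly when it contains an even number of switched cells.

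The cell $(x',y)$ is switched for at most $2^{m+1}$ rows $x'$. Column $y'$ has the same $Q$-coordinate as $x+x'+y$, and contains switched cells only if that coordinate lies in $W$. This also happens for $2^{m+1}$ rows $x'$. So a switched cell lies in at most $2^{m+2}$ subsquares of order 2, and any other cell lies in at least $N-1-2^{m+2}$.

An edge lies in at most one such subsquare, and four variables suffice to say that it does. Counting these edges at a cell shows that the switched cells are definable.

{\em Rows, columns and symbols.} The two columns $C_j=\{\omega_j\}\times\F$ contain $2|S_j|$ switched cells each, and all other columns contain none. The sizes $|S_0|=2^m$ and $|S_j|=2^{m-1}+j$ are distinct and exceed $J+1$. A row or symbol contains at most $2(J+1)$ switched cells. Hence each $C_j$ is definable.

A row $(a,s)$ attains $2(J+1)$ exactly when $a\in\bigcap_jS_j=\{0\}$. A symbol $(a,s)$ could attain it only if $a+\omega_j\in S_j$ for all $j$. The cases $j=0,1$ force $a=\omega_1$, and then $j=2$ fails. So the pair of zero rows is definable.

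The rows are the lines that do not meet the union of the zero rows in exactly two cells. The columns are found from $C_0$ in the same way, and the remaining lines are the symbols.

{\em Subsets of $Q$.} Call $S\subseteq Q$ definable if the set of rows $S\times\F$ is. Intersecting these rows with $C_0$ defines the symbols $S\times\F$. Intersecting those with the zero rows defines the columns $S\times\F$. If $S$ and $S'$ are definable, so is the sumset $S+S'$: take the rows of the cells with column in $S\times\F$ and symbol in $S'\times\F$. The switched cells of $C_j$ define $S_j$. Hence $W$ and all the sets $\Pi(q_j,\psi_j,c_j)=S_j\setminus W$ are definable.

{\em Back-substitution.} Abbreviate $\Pi(q,\psi,0)$ to $\Pi(q,\psi)$. We have
\begin{equation}\label{addq}
\Pi(q+q',\psi)=\Pi(q,\psi)+\Pi(q',\psi)
\end{equation}
and
\begin{multline}\label{addpsi}
\Pi(q,\psi+\psi')=\big(\Pi(q,\psi)+W\big)\\
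\setminus\big(\Pi(q,\psi)\mathbin{\triangle}\Pi(q,\psi')\big).
\end{multline}
We show, in reverse topological order, that $\Pi(p_v,\phi_g)$ is definable for all $g\in F(v)$. For a successor $g$, apply (\ref{addq}) to $\Pi(p_g,\phi_g)$ and the set belonging to the wire $v\to g$. If $v$ is a gate, use (\ref{addpsi}) to combine these sets with the set belonging to the node $v$. This gives $\Pi(p_v,\phi_v)$.

Now let $v$ be an input, and put $\psi=\sum_{g\in F(v)}\phi_g$. By (\ref{addpsi}), $\Pi(p_v,\psi,0)$ is definable. It coincides with the definable set $\Pi(p_v,\psi,b_v)$ exactly when $b_v=0$. Each bit of $b$ is thus expressed by a sentence with four variables.
\end{proof}

Theorem \ref{criterion} applies to every pair $\Gamma_b,\Gamma_{b'}$ when $30k\le\lfloor m/K^2\rfloor$, by Lemmas \ref{rankbarrier} and \ref{twistSRG}. With Lemma \ref{easySRG}, this gives our second main result.

\begin{theorem}\label{mainSRG}
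There is a constant $c>0$ such that, for all large $m$ and $n=2^{4m+2}$, there are at least $2^{n^c}$ strongly regular Latin square graphs on $n$ vertices with the following properties:
\begin{enumerate}[(i)]
\item Any two are distinguished by 3-WL, and so are non-isomorphic.
\item Any two are $k$-walk equivalent for every $k\le c\log n$.
\end{enumerate}
In particular, for these $k$, no interacting $k$-Boson walk distinguishes any two of them.
\end{theorem}

\subsection{A Matching Upper Bound}

For Latin square graphs, the order $\log n$ in (ii) cannot be increased. The proof adapts the method of small generating sets \cite{Miller}.

\begin{prop}\label{upper}
Let $\Gamma$ and $\Gamma'$ be the graphs of Latin squares of order $N\ge5$. If they are $k$-walk equivalent for some $k\ge5\lceil2\log N\rceil+26$, then they are isomorphic.
\end{prop}

\begin{proof}
For lines $\ell_1,\ell_2$ of different kinds, let $\ell_1\wedge\ell_2$ be the third line through their common cell. Fix a row $r_0$ and a column $c_0$ of $\Gamma$. Each column $c$ gives a permutation $\sigma_c(r)=(r\wedge c)\wedge c_0$ of the rows. For a fixed row $r$ and uniform $c$, the row $\sigma_c^{-1}(r)$ is uniform. So if a set $U$ misses a fraction $\mu$ of the rows, then some $U\cup\sigma_c(U)$ misses a fraction at most $\mu^2$.

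Since $(1-1/N)^{N^2}<1/N$, there are $t=\lceil2\log N\rceil$ columns $c_1,\dots,c_t$ whose permutations lead from $r_0$ to every row. Call $r_0,c_0,\dots,c_t$ the base lines. Every symbol is $r\wedge c_0$ for a row $r$, and every column is $s\wedge r_0$ for a symbol $s$. Thus every line is reached from $r_0$ by repeatedly applying $\wedge$ with a base line. Fix such a route for each line.

Every 5-clique lies on a unique line, so five coordinates of a tuple can hold a line. Patterns show whether two held lines are equal, and whether a listed cell lies on a held line. Use $5(t+2)$ coordinates for the base lines, 15 for three working lines, and one for a witness cell. Keep any other coordinates fixed.

Form a sequence of tuples in $\Gamma$ that keeps the base lines fixed and, for each triple of lines in turn, follows their routes in the working coordinates. The witness displays the common cell at each $\wedge$ step. It then displays the common cell of the triple, if there is one. Let $h^i$ be the indicator of the pattern of the $i$th consecutive pair of tuples. The product of these rules is non-zero on $\Gamma$, and hence on $\Gamma'$. So $\Gamma'$ has a sequence of tuples with the same consecutive patterns.

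In that sequence the base lines are again fixed, and every $\wedge$ step is again a $\wedge$ step. The line $\ell'$ reached by the route of $\ell$ therefore depends only on $\ell$. The map $\ell\mapsto\ell'$ is injective and takes concurrent triples to concurrent triples. It thus induces an injection of cells that preserves adjacency and non-adjacency. Both graphs have $N^2$ cells, so this is an isomorphism.
\end{proof}

\section{Conclusion}

Theorems \ref{mainCR} and \ref{mainSRG} show that interacting walks can fail on pairs that are easy for the Weisfeiler--Leman algorithm. Even $n^{1-o(1)}$ particles do not recover the power of colour refinement. On strongly regular graphs, $c\log n$ particles do not recover the power of 3-WL. Our constructions are probabilistic and the constant $c$ is small. On unrestricted pairs they do not raise the known orders $n$ and $\log n$; they lower the WL dimension needed to separate the examples from $\Omega(k)$ to 1 and 3.

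Two questions remain. The first is whether the factor $\log\log n$ can be removed from Theorem \ref{mainCR}. The second is whether $O(\log n)$ Bosons with the Hamiltonian $H_{kB}$ distinguish all strongly regular graphs. Proposition \ref{upper} concerns only Latin square graphs and uses more general rules, and Theorem \ref{mainCR} shows that upper bounds on WL dimension, such as those of \cite{Dbouk,Novotny}, do not automatically carry over to walks.

\end{document}
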